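\documentclass[a4paper,12pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\EE}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rhohat}{\hat\rho}
\newcommand{\Gen}{\mathcal{A}}
\newcommand{\Exp}{\mathcal{E}}
\newcommand{\Ind}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rRe}{Re}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Nakao's theorem for $\alpha$-stable processes via path censoring
and self-similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
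\noindent
Nakao's theorem gives pathwise uniqueness for a one-dimensional Brownian
equation whose coefficient has bounded variation and stays away from zero.
We consider $\dd X=\sigma(X_-)\,\dd Z$, where $Z$ is strictly $\alpha$-stable
(and symmetric when $\alpha=1$), and show that the theorem holds if and only
if $\alpha\le1$ or $Z$ is symmetric. In the other cases, one jump of $\sigma$
in the wrong direction leaves the equation without a strong solution, and we
find the exact Sobolev regularity which ensures uniqueness. The method is to
censor the difference of two solutions and apply the Lamperti transform. The
Wiener--Hopf factorisation of the resulting L\'evy process also gives explicit
laws for the extreme distances between two solutions.
\end{abstract}

\section{Introduction}

Let $Z=(Z_t)_{t\ge0}$ be a real L\'evy process with characteristic exponent
$\Psi$, so that $\EE e^{\iu\theta Z_t}=e^{-t\Psi(\theta)}$. We suppose that
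$Z$ is \emph{strictly $\alpha$-stable} with $\alpha\in(0,2)$, meaning that
$(c^{-1}Z_{c^\alpha t})_{t\ge0}$ has the law of $Z$ for each $c>0$. After a
linear change of time,
\[
 \Psi(\theta)=|\theta|^\alpha
 \exp\bigl(\iu\pi\alpha(\tfrac12-\rho)\sgn\theta\bigr),\qquad\theta\in\RR,
\]
where $\rho=\PP(Z_1>0)$. Put $\rhohat=1-\rho$. The L\'evy density is
$c_\pm|z|^{-1-\alpha}$ for $\pm z>0$, with
\[
 c_+=\frac{\Gamma(1+\alpha)\sin(\pi\alpha\rho)}{\pi},\qquad
 c_-=\frac{\Gamma(1+\alpha)\sin(\pi\alpha\rhohat)}{\pi}.
\]
The parameters $(\alpha,\rho)$ range over
\[
 \{\alpha\in(0,1),\,\rho\in[0,1]\}\ \cup\ \{(1,\tfrac12)\}\ \cup\
 \{\alpha\in(1,2),\,\rho\in[1-\tfrac1\alpha,\tfrac1\alpha]\}.
\]
One-sided processes are thus included, but the Cauchy process with drift is
not.

Our subject is the equation
\begin{equation}\label{sde}
 X_t=x+\int_0^t\sigma(X_{s-})\,\dd Z_s,\qquad t\ge0.
\end{equation}
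A solution is a c\`adl\`ag process adapted to a filtration
$(\mathcal F_t)$, satisfying the usual conditions, in which $Z$ is a L\'evy
process. It is \emph{strong} if it is adapted to the augmented filtration of
$Z$. \emph{Pathwise uniqueness from $x$} means that two solutions with the
same filtration, the same $Z$ and starting point $x$ agree almost surely.
When no starting point is named, all are meant. We call $\sigma$ a
\emph{Nakao coefficient} if it has finite total variation on $\RR$ and
$a\le\sigma\le b$ for some constants $0<a\le b<\infty$.

\medskip
For Brownian noise there are two classical criteria for pathwise uniqueness.
That of Yamada and Watanabe \cite{YW} asks for H\"older continuity of order
$1/2$. That of Nakao \cite{Nakao}, later extended by Le Gall \cite{LeGall},
allows discontinuities and covers every Nakao coefficient. Stable versions of
the first criterion were proved by Komatsu \cite{Komatsu} and Bass \cite{Bass}
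in the symmetric case, and shown to be sharp by Bass, Burdzy and Chen
\cite{BBC}. Li and Mytnik \cite{LM} and Fournier \cite{Fournier} treated
asymmetric noise under monotonicity assumptions. All of these results require
$\sigma$ to be continuous.

Much less is known about the second criterion. Belfadli and Ouknine \cite{BO}
established it for symmetric processes with $\alpha\in(1,2)$. Ren \cite{Ren}
proved uniqueness for stable subordinators when $\sigma$ is positive,
continuous and non-decreasing. Xiong, Zheng and Zhou \cite{XZZ} applied Le
Gall's method to certain L\'evy-driven equations with discontinuous
coefficients, and pointed out how few results of this kind exist. To our
knowledge, the validity of Nakao's theorem has remained open for $\alpha\le1$,
and for every asymmetric process with $\alpha>1$, where even a two-valued
coefficient was not understood.

In this paper we settle the question. The idea comes from Kyprianou, Pardo and
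Watson \cite{KPW}. They found the hitting distribution of an interval by
erasing part of the path of a stable process, applying the Lamperti transform
to what is left, and factorising the exponent of the resulting L\'evy process.
We apply these steps to the gap between two solutions of \eqref{sde}. The gap
is not a Markov process. However, if $\sigma$ is monotone and we erase the
times at which the two solutions have the same coefficient, then a change of
clock turns the gap into a self-similar Markov process which does not depend
on $\sigma$. A general coefficient requires two clocks. Uniqueness is then
decided by the speed of the clocks and by the zeros of an explicit Laplace
exponent.

\medskip\noindent
Our main results are as follows.

\begin{thm}\label{t:nakao}
Pathwise uniqueness holds for \eqref{sde} with every Nakao coefficient if and
only if $\alpha\le1$ or $\rho=1/2$.
\end{thm}

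\noindent
The case $\alpha>1$, $\rho=1/2$ is that of \cite{BO}. For $\alpha\le1$ the
theorem should be compared with \cite{BBC}, where it is shown for symmetric
noise that no H\"older condition of order less than one is sufficient. In the
remaining cases, the direction in which $\sigma$ varies matters.

\begin{thm}\label{t:jump}
Let $\alpha\in(1,2)$ and $\rho\ne1/2$, let $\sigma$ be a Nakao coefficient,
and let $\nu$ be the signed measure $(\rho-\frac12)\,\dd\sigma$.
\begin{enumerate}[(i)]
\item If $\nu(\dd y)\le g(y)\,\dd y$ for some non-negative
 $g\in L^\alpha(\RR)$, then pathwise uniqueness holds.
\item If $\nu$ has a positive atom, then, from every starting point, pathwise
 uniqueness fails and there is no strong solution.
\end{enumerate}
\end{thm}

\noindent
Part (i) shows that the H\"older condition which \cite{LM,Fournier} place on a
monotone coefficient is unnecessary for Nakao coefficients. Together, the two
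parts give a necessary and sufficient condition.

\begin{cor}
Let $\alpha\in(1,2)$ and $\rho\ne1/2$. Let $\sigma$ be a Nakao coefficient
such that $\dd\sigma$ is the sum of a purely atomic measure and a measure with
a density in $L^\alpha(\RR)$. Then pathwise uniqueness holds if and only if
\[
 (\rho-\tfrac12)\bigl(\sigma(y+)-\sigma(y-)\bigr)\le0
 \qquad\text{for all }y\in\RR.
\]
\end{cor}

\noindent
For example, if $\alpha\in(1,2)$ and $Z$ has no negative jumps, then the
equation has a unique strong solution when $\sigma=1+\Ind_{[0,\infty)}$, and
none when $\sigma=2-\Ind_{[0,\infty)}$. Absolute continuity of $\sigma$ is not
enough to repair Nakao's theorem, and the next result says exactly how much
more is needed.

\begin{thm}\label{t:sobolev}
Let $\alpha\in(1,2)$ and $q\in[1,\infty)$, and put
\[
 q_c=\min\Bigl\{\alpha,\ \frac{1}{2\min(\rho,\rhohat)}\Bigr\}.
\]
Pathwise uniqueness holds for every absolutely continuous Nakao coefficient
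with $\sigma'\in L^q(\RR)$ if and only if $q\ge q_c$.
\end{thm}

\noindent
Finally, the method gives two explicit laws, neither of which depends on the
coefficient.

\begin{thm}\label{t:laws}
Let $\alpha\in(1,2)$ and let $\sigma$ be a non-decreasing, non-constant Nakao
coefficient. Let $X$ and $Y$ be solutions driven by the same $Z$ and started
at different points. Put $G_t=|X_t-Y_t|/|X_0-Y_0|$ and
$\zeta=\lim_{n\to\infty}\inf\{t:G_t\le1/n\}$.
\begin{enumerate}[(i)]
\item If $\alpha\rhohat<1/2$, then $\zeta=\infty$, $G_t\to\infty$, and
 $(\inf_{t\ge0}G_t)^2$ has the beta distribution with parameters
 $\frac12-\alpha\rhohat$ and $\alpha\rhohat$.
\item If $\alpha\rhohat>1/2$, then $G_t\to0$ as $t\uparrow\zeta$, and
 \[
  \EE\Bigl[\bigl(\sup_{t<\zeta}G_t\bigr)^{-\lambda}\Bigr]
  =\frac{2^\lambda\,\Gamma(\alpha)\,\Gamma(1+\frac\lambda2)\,
         \Gamma(\alpha\rhohat+\frac{\lambda-1}2)}
        {\Gamma(\alpha+\lambda)\,\Gamma(\alpha\rhohat-\frac12)},
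  \qquad\lambda\ge0.
 \]
\end{enumerate}
\end{thm}

The paper proceeds as follows. Section \ref{s:lamperti} collects some facts
about stable integrals and introduces the L\'evy process $\xi$ on which
everything rests. In Section \ref{s:gap} we censor the gap and express it in
terms of $\xi$. Section \ref{s:occ} contains estimates for the clocks and a
scheme of approximate solutions. The Wiener--Hopf factors of $\xi$ are found
in Section \ref{s:WH}, and the theorems are proved in Section \ref{s:proofs}.

\section{Stable integrals and the Lamperti transform}\label{s:lamperti}

We write $\Gen$ and $\hat\Gen$ for the generators of $Z$ and $-Z$, and $p_t$
for the density of $Z_t$. This density is continuous, vanishes at infinity and
satisfies $p_t(y)=t^{-1/\alpha}p_1(yt^{-1/\alpha})$. The letters $c$ and $C$
denote positive constants whose values may change.

We use the time-change theorem of Kallenberg \cite{Kallenberg}, proved for
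symmetric processes in \cite{RW}. If $V\ge0$ is predictable and
$\int_0^tV_s^\alpha\,\dd s<\infty$ for all $t$, then, on an extension of the
probability space, there is a copy $Z'$ of $Z$ such that
\begin{equation}\label{timechange}
 \int_0^tV_s\,\dd Z_s=Z'_{\int_0^tV_s^\alpha\,\dd s},\qquad t\ge0.
\end{equation}
Next let $V$ be bounded and predictable, of any sign, and let
$W=w+\int V\,\dd Z$. Let $f$ have two bounded continuous derivatives, and be
bounded itself if $\alpha\le1$. By It\^o's formula and scaling,
\begin{equation}\label{ito}
 f(W_t)-\int_0^t\bigl((V_s)_+^\alpha\,\Gen f(W_s)
   +(V_s)_-^\alpha\,\hat\Gen f(W_s)\bigr)\dd s
 \quad\text{is a martingale.}
\end{equation}
Apply this to $f(\cdot/r)$, where $f\ge0$ is smooth, $f(0)=0$ and $f=1$ off
$(-\frac12,\frac12)$. Optional stopping gives the inequality of Gin\'e and
Marcus \cite{GM},
\begin{equation}\label{maximal}
 \PP\Bigl(\sup_{s\le t}\Bigl|\int_0^sV\,\dd Z\Bigr|\ge r\Bigr)
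 \le Cr^{-\alpha}\,\EE\int_0^t|V_s|^\alpha\,\dd s .
\end{equation}

Let $\sigma$ be a Nakao coefficient. It is classical that \eqref{sde} can be
solved weakly by a change of time; see, for instance, \cite{Zanzotto}. By
\eqref{timechange}, every solution is $x+Z'$ run with the inverse of the clock
$\int_0^{\cdot}\sigma(x+Z'_u)^{-\alpha}\dd u$. Moreover $Z$ is determined by
its jumps, which can be read off from $X$. Hence the law of $(X,Z)$ is unique.
If one solution is a function of $Z$, then all solutions are the same function
of $Z$; this observation is due to Cherny \cite{Cherny} for Brownian noise.
Combining it with the Yamada--Watanabe theorem \cite{Kurtz}, we see that
\begin{equation}\label{strong}
 \text{a strong solution from $x$ exists}\iff
 \text{pathwise uniqueness from $x$ holds.}
\end{equation}

Two symmetries will be useful. If $X$ solves \eqref{sde} and $\ell>0$, then
$(\ell^{-1}X_{\ell^\alpha t})_{t\ge0}$ solves it with coefficient
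$\sigma(\ell\,\cdot)$. Also, $-X$ solves it with coefficient $\sigma(-\,\cdot)$
and noise $-Z$, which exchanges $\rho$ and $\rhohat$.

\medskip
Lamperti \cite{Lamperti} showed that a positive self-similar Markov process of
index $\alpha$, until it reaches zero, is the exponential of a L\'evy process
$\xi$, run with the inverse of the clock
$\int_0^\cdot e^{\alpha\xi_u}\dd u$. One calls $\xi$ its \emph{Lamperti
transform}. For a semimartingale $L$ with $L_0=0$ and no continuous martingale
part, let
\begin{equation}\label{dd}
 \Exp(L)_t=e^{L_t}\prod_{s\le t}(1+\Delta L_s)e^{-\Delta L_s}
\end{equation}
be its stochastic exponential. We shall work with
\[
 \xi=\log|\Exp(Z)|.
\]
This is a L\'evy process, which makes a jump $\log|1+z|$ whenever $Z$ makes a
jump $z$. The associated self-similar process moves as $Z$ does in
$(0,\infty)$, except that a jump to $y<0$ is redirected to $|y|$. We call it
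the \emph{folded stable process}. It is a case of the ricocheted stable
process of Budd \cite{Budd}, studied further in \cite{KPV}.

\begin{prop}\label{p:psi}
Let $\kappa=2\alpha\rhohat-1$. For $-1<\rRe z<\alpha$ we have
$\EE e^{z\xi_t}=e^{t\psi(z)}$, where
\begin{equation}\label{psi}
 \psi(z)=\frac2\pi\,\Gamma(\alpha-z)\Gamma(1+z)
 \sin\frac{\pi z}2\,\sin\frac{\pi(z-\kappa)}2 .
\end{equation}
In particular, $\EE\xi_1=\Gamma(\alpha)\cos(\pi\alpha\rhohat)$.
\end{prop}

\begin{proof}
Suppose first that $c_+,c_->0$. As in \cite[Proposition 3.4]{KPW}, we write
$\xi=\xi^{\mathrm L}+\xi^{\mathrm C}$ as an independent sum, where
$\xi^{\mathrm C}$ collects the jumps of $\xi$ caused by jumps of $Z$ below
$-1$. By \eqref{timechange}, $\xi^{\mathrm L}$ is the Lamperti transform of
the stable process killed below zero, with the killing removed. Its Laplace
exponent is
\[
 \frac{c_-}\alpha-\frac{\Gamma(\alpha-z)\Gamma(1+z)}
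 {\Gamma(\alpha\rhohat-z)\Gamma(1-\alpha\rhohat+z)};
\]
see \cite{CC} and \cite[proof of Theorem 5.3]{KPW}. The process
$\xi^{\mathrm C}$ is compound Poisson, with Laplace exponent
\[
 c_-\int_0^\infty\frac{y^z-1}{(1+y)^{1+\alpha}}\,\dd y
 =\frac{\sin(\pi\alpha\rhohat)}\pi\,\Gamma(\alpha-z)\Gamma(1+z)
  -\frac{c_-}\alpha .
\]
By the reflection formula, the sum of the two exponents is
\[
 \pi^{-1}\Gamma(\alpha-z)\Gamma(1+z)
 \bigl[\sin(\pi\alpha\rhohat)-\sin\pi(\alpha\rhohat-z)\bigr],
\]
which equals \eqref{psi}. The one-sided cases follow by continuity in $\rho$.
\end{proof}

We write $\hat\psi$ and $\hat\kappa=2\alpha\rho-1$ for the same objects
defined from $-Z$. For $0<p<\alpha$, It\^o's formula for $|\Exp(Z)|^p$ shows
that
\begin{equation}\label{genpower}
 (\Gen|\cdot|^p)(1)=\psi(p),\qquad(\Gen|\cdot|^p)(-1)=\hat\psi(p).
\end{equation}
When $\alpha>1$ and $0<p\le\alpha-1$, formula \eqref{psi} shows that
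\begin{equation}\label{signs}
 \sgn\psi(p)=\sgn(p-\kappa),\qquad\sgn\hat\psi(p)=\sgn(p-\hat\kappa).
\end{equation}
For $\alpha>1$ and $\rho\le1/2$, the root $\kappa$ is the exponent $\beta$ of
Fournier \cite{Fournier}.

\section{The censored gap and its Lamperti transform}\label{s:gap}

Let $X$ and $Y$ be solutions of \eqref{sde} with the same $Z$ and the same
Nakao coefficient. Define
\begin{equation}\label{DHQ}
 D=X-Y,\qquad H=\sigma(X_-)-\sigma(Y_-),\qquad
 Q=\frac H{D_-}\,\Ind_{\{D_-\ne0\}}.
\end{equation}
Since $H=0$ when $D_-=0$, the gap $D$ satisfies
$\dd D=H\,\dd Z=D_-Q\,\dd Z$. We censor it twice, first keeping only the times
at which the slope $Q$ is positive, and then only those at which it is
negative. Starting from time $s$, the corresponding clocks are
\[
 A_{s,t}=\int_s^t(Q_r)_+^\alpha\,\dd r,\qquad
 \hat A_{s,t}=\int_s^t(Q_r)_-^\alpha\,\dd r .
\]

\begin{prop}\label{p:repr}
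Fix $s\ge0$ and suppose that both clocks are almost surely finite for every
$t\ge s$. Then, on an extension of the probability space, there are L\'evy
processes $\xi$ and $\hat\xi$, with Laplace exponents $\psi$ and $\hat\psi$,
such that
\begin{equation}\label{repr}
 |D_t|=|D_s|\exp\bigl(\xi_{A_{s,t}}+\hat\xi_{\hat A_{s,t}}\bigr),
 \qquad t\ge s.
\end{equation}
\end{prop}

\begin{proof}
Let $L=\int_s^\cdot Q_+\,\dd Z$ and $\hat L=-\int_s^\cdot Q_-\,\dd Z$, where
$Q_\pm$ are the positive and negative parts of $Q$. The linear equation for
$D$ has the unique solution $D_s\Exp(L+\hat L)$. This equals
$D_s\Exp(L)\Exp(\hat L)$, because $L$ and $\hat L$ have no common jumps. By
\eqref{timechange}, $L_t=Z'_{A_{s,t}}$ and $\hat L_t=-Z''_{\hat A_{s,t}}$ for
copies $Z'$ and $Z''$ of $Z$. Formula \eqref{dd} commutes with continuous time
changes, so we may take $\xi=\log|\Exp(Z')|$ and $\hat\xi=\log|\Exp(-Z'')|$.
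\end{proof}

\begin{rem}
Suppose that $\sigma$ is non-decreasing and $D_0\ne0$. Until the gap closes,
$\hat A=0$ and
\[
 \int_0^t|H_r|^\alpha\,\dd r
 =|D_0|^\alpha\int_0^{A_{0,t}}e^{\alpha\xi_u}\,\dd u .
\]
Thus $|D|$, read in the clock on the left, is the folded stable process. For a
step coefficient this clock simply erases the times at which $X$ and $Y$ lie
on the same side of the step. The Lamperti transform was used to study
uniqueness for self-similar equations in \cite{BDMZ}, where it is applied to
the solution itself.
\end{rem}

When $\alpha>1$ the clocks may explode, and we need a form of \eqref{repr}
which remains valid when the gap vanishes. Put
\[
 \Lambda_p(y)=\psi(p)\,y_+^\alpha+\hat\psi(p)\,y_-^\alpha,\qquad y\in\RR.
\]
The smoothing in the following proof is the one used in \cite{Fournier}.

\begin{lem}\label{l:moment}
Let $\alpha\in(1,2)$ and $0<p\le\alpha-1$. If $S\le S'$ are bounded stopping
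times and $\EE\int_S^{S'}|D|^p|Q|^\alpha\dd t<\infty$, then
\[
 \EE|D_{S'}|^p-\EE|D_S|^p=\EE\int_S^{S'}|D_t|^p\Lambda_p(Q_t)\,\dd t .
\]
\end{lem}

\begin{proof}
Let $f_h(y)=(h^2+y^2)^{p/2}$. This function is even, so \eqref{ito} gives
\[
 \EE f_h(D_{S'})-\EE f_h(D_S)
 =\EE\int_S^{S'}|H_t|^\alpha(\Gen f_h)(D_t\sgn H_t)\,\dd t .
\]
Uniformly in $h$, we have $|f_h(y+z)-f_h(y)|\le|z|^p$,
$|f_h'(y)|\le|y|^{p-1}$ and $|f_h''(y)|\le C|y|^{p-2}$. It follows that
$|\Gen f_h(y)|\le C|y|^{p-\alpha}$, and that
$\Gen f_h(y)\to(\Gen|\cdot|^p)(y)$ as $h\to0$ when $y\ne0$. The integrand is
therefore dominated by $C|D|^p|Q|^\alpha$. By \eqref{genpower} and scaling, it
converges to $|D|^p\Lambda_p(Q)$ for almost every $t$.
\end{proof}

\begin{prop}\label{p:crit}
Let $\alpha\in(1,2)$ and $D_0=0$. Suppose that, for some $0<p\le\alpha-1$,
\[
 \int_0^t|D_r|^p|Q_r|^\alpha\,\dd r<\infty\quad\text{and}\quad
 B_t:=\int_0^t\Lambda_p(Q_r)_+\,\dd r<\infty
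\]
almost surely for all $t$. Then $D\equiv0$.
\end{prop}

\begin{proof}
By Lemma \ref{l:moment} and localisation,
$|D|^p-\int|D|^p\Lambda_p(Q)\,\dd r$ is a local martingale. Hence
$e^{-B}|D|^p$ is a non-negative local supermartingale started from zero.
\end{proof}

\section{Occupation measures and approximate solutions}\label{s:occ}

Let $W=w+\int V\,\dd Z$ with $a\le V\le b$. By \eqref{timechange}, for Borel
$g\ge0$ and $0\le s<t$,
\begin{equation}\label{occ}
 \EE\int_s^tg(W_r)\,\dd r\le\int_\RR g(y)\,U_{s,t}(y-w)\,\dd y,
 \qquad U_{s,t}:=a^{-\alpha}\int_{a^\alpha s}^{b^\alpha t}p_r\,\dd r .
\end{equation}
If $s>0$ or $\alpha>1$, then $U_{s,t}$ is bounded, continuous and vanishes at
infinity. In particular, $W$ spends no time in a countable set. Changing a
Nakao coefficient on such a set does not change the solutions, so we take it
to be right-continuous. For $\alpha>1$ we also have
\begin{equation}\label{occ2}
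 \int_0^{a^\alpha t}\EE g(w+Z_r)\,\dd r\le
 \EE\int_0^tV_r^\alpha g(W_r)\,\dd r\le Ct^{1-1/\alpha}\|g\|_1 .
\end{equation}

Following Le Gall \cite{LeGall}, we interpolate between two solutions by
setting
\[
 X^u=X-uD,\qquad V^u=(1-u)\sigma(X_-)+u\,\sigma(Y_-),\qquad u\in[0,1].
\]
Then $\dd X^u=V^u\dd Z$ and $a\le V^u\le b$, so \eqref{occ} applies to $X^u$.
For a function $f$ of finite total variation, let $f_\eps$ be its convolution
with the uniform density on $[-\eps/2,\eps/2]$. Let $Q^f$ be defined as in
\eqref{DHQ}, with $f$ in place of $\sigma$.

\begin{lem}\label{l:slope}
Suppose that $X_0=Y_0=x$, and that $s>0$ or $\alpha>1$. Then
\[
 \EE\int_s^t|Q_r^f|\,\dd r\le\int_\RR U_{s,t}(y-x)\,|\dd f|(\dd y).
\]
\end{lem}

\begin{proof}
We have $|Q^{f_\eps}|\le\int_0^1|f_\eps'(X^u_-)|\,\dd u$, and $|f_\eps'|$ is
bounded by the corresponding convolution of $|\dd f|$. Apply \eqref{occ} and
let $\eps\to0$. Fatou's lemma applies on the left, since $X$ and $Y$ spend no
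time at the discontinuities of $f$.
\end{proof}

The next lemma is a version of the familiar principle that pathwise uniqueness
implies stability.

\begin{lem}\label{l:stab}
Let $\sigma^n$ and $\sigma$ be Borel functions with values in $[a,b]$. Suppose
that $\sigma^n(y_n)\to\sigma(y)$ whenever $y_n\to y$ and $y$ lies outside a
fixed countable set. For copies $Z^n$ of $Z$, let
\[
 X^n=\int\sigma^n(X^n_-)\,\dd Z^n,\qquad
 Y^n=\int\sigma^n(Y^n_-)\,\dd Z^n-K^n,
\]
where $K^n$ is adapted, c\`adl\`ag and tends to zero locally uniformly in
probability. If pathwise uniqueness from $0$ holds for $\sigma$, then
$X^n-Y^n\to0$ locally uniformly in probability.
\end{lem}

\begin{proof}
By \eqref{maximal} and Aldous's criterion, $(X^n,Y^n+K^n,Z^n)$ is tight in the
Skorokhod space of $\RR^3$-valued paths. Given any subsequence, we may pass to
a further one and use Skorokhod's representation to suppose that
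$(X^n,Y^n,Z^n)\to(\bar X,\bar Y,\bar Z)$ and $K^n\to0$ almost surely.
Independence of increments passes to the limit, so $\bar Z$ is a copy of $Z$
in the filtration generated by the triple.

The bound \eqref{occ} for $X^n$ and $Y^n+K^n$ passes to the limit when $g$ is
continuous. Thus $\bar X$ and $\bar Y$ spend no time in a countable set.
Consequently $V^n=\sigma^n(X^n_-)$ converges to $V=\sigma(\bar X_-)$ in
$L^2([0,t]\times\Omega)$ for each $t$.

Let $\Pi_mV$ be the process which, on $(k/m,(k+1)/m]$, equals the mean of $V$
over the preceding interval, and is zero for $k=0$. The operators $\Pi_m$ are
contractions of this $L^2$ space and converge strongly to the identity. Hence
$\lim_m\limsup_n\|\Pi_mV^n-V^n\|_2=0$. For fixed $m$, the integral
$\int_0^t\Pi_mV^n\dd Z^n$ is a finite sum, and it converges in probability to
$\int_0^t\Pi_mV\,\dd\bar Z$. By \eqref{maximal},
$\int_0^tV^n\dd Z^n\to\int_0^tV\,\dd\bar Z$ in probability. So $\bar X$ solves
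\eqref{sde} from $0$, and the same argument applies to $\bar Y$. Therefore
$\bar X=\bar Y$, and joint convergence gives the claim.
\end{proof}

For the rest of this section, let $\alpha\in(1,2)$ and $0<\eps<1/4$. We build
two approximate solutions which are never allowed to meet. Constructing
distinct solutions as weak limits of perturbed ones is the approach of Barlow
\cite{Barlow} and of \cite{BBC}. Let
\[
 X=\int\sigma_\eps(X_-)\,\dd Z,\qquad Y=\int\sigma_\eps(Y_-)\,\dd Z-K,
 \qquad K_0=2\eps.
\]
The process $K$ is constant except at the times when the motion of $Z$ brings
$D=X-Y$ into $[-\eps,\eps]$. At each such time it jumps at once by $\pm3\eps$,
the sign being chosen by a new, independent, fair coin. We call this a
\emph{kick}. Since $\sigma_\eps$ is Lipschitz, the pair is well defined from
one kick to the next. We call it the \emph{perturbed pair}, and define $H$,
$Q$, $X^u$ and $V^u$ as before, using $\sigma_\eps$.

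After a kick, $2\eps\le|D|\le4\eps$. Hence $|D|>\eps$ at all times, and
$\int H\,\dd Z$ must move by at least $\eps$ before each new kick. Let $N_t$
count the kicks up to time $t$. Applying \eqref{maximal} between successive
kicks and summing, we get $\EE N_t\le Ct\eps^{-\alpha}$. In particular, the
kicks do not accumulate. Doob's inequality then gives
\begin{equation}\label{kicks}
 \EE\sup_{s\le t}(K_s-K_0)^2\le36\eps^2\,\EE N_t\le Ct\eps^{2-\alpha},
\end{equation}
which tends to zero with $\eps$. Each kick increases $|D|^p$ by at least
$(2^p-1)\eps^p$. Applying Lemma \ref{l:moment} between kicks, we obtain, for
every bounded stopping time $S$ and $0<p\le\alpha-1$,
\begin{equation}\label{growth}
 \EE|D_S|^p\ge\EE\int_0^S|D_t|^p\Lambda_p(Q_t)\,\dd t
 +(2^p-1)\eps^p\,\EE N_S .
\end{equation}
Finally, we compare the occupation measures of $X^u$ and $X=X^0$.

\begin{lem}\label{l:compare}
For the perturbed pair, let $S$ be a bounded stopping time and put
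$R=\EE|D_S|^{\alpha-1}+\eps^{\alpha-1}(1+\EE N_S)$. Then, for $u\in[0,1]$ and
every bounded integrable Borel function $g$,
\[
 \Bigl|\EE\int_0^S(V^u_t)^\alpha g(X^u_t)\,\dd t
   -\EE\int_0^S(V^0_t)^\alpha g(X_t)\,\dd t\Bigr|\le CR\,\|g\|_1 .
\]
\end{lem}

\begin{proof}
Both expectations are integrals of $g$ against finite measures, so it is
enough to take $g\in C_c^\infty(\RR)$. With
$\hat g(\theta)=\int e^{-\iu\theta y}g(y)\,\dd y$, define
\[
 v(y)=\frac1{2\pi}\int_\RR
 \frac{1-e^{\iu\theta y}}{\Psi(\theta)}\,\hat g(\theta)\,\dd\theta .
\]
Since $1<\alpha<2$, the integral converges, $v'$ and $v''$ are bounded,
$\Gen v=g$, and
\[
 |v(y)-v(z)|\le\frac{\|g\|_1}{2\pi}\int_\RR
 \frac{|1-e^{\iu\theta(y-z)}|}{|\theta|^\alpha}\,\dd\theta
 =C\|g\|_1|y-z|^{\alpha-1}.
\]
Apply \eqref{ito} to $v(X^u)$ and to $v(X)$, and subtract. The terminal values
differ by at most $C\|g\|_1|D_S|^{\alpha-1}$. The initial values, and each
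kick, contribute at most $C\|g\|_1\eps^{\alpha-1}$.
\end{proof}

\section{Wiener--Hopf factorisation}\label{s:WH}

We recall what is needed from \cite[Chapter VI]{Bertoin}. Let $k$ and $\hat k$
be the Laplace exponents of the ascending and descending ladder height
processes of $\xi$. They are continuous on $\{\rRe z\ge0\}$, analytic and
without zeros in its interior, and grow at most linearly. Suitably normalised,
they satisfy $-\psi(z)=k(-z)\hat k(z)$ for $z\in\iu\RR$.

Suppose that $-\infty<\EE\xi_1<0$. Then $|k(z)|\ge k(0)>0$, $\hat k(0)=0$ and
$0<\hat k'(0+)<\infty$, and $\EE e^{-\lambda\sup\xi}=k(0)/k(\lambda)$. When
$0<\EE\xi_1<\infty$, the roles of $k$ and $\hat k$ are exchanged, and
$\EE e^{\lambda\inf\xi}=\hat k(0)/\hat k(\lambda)$.

Factorisations of the following type appear in \cite{Budd,KPV}. We give a
short proof which covers all the parameters we need. Put
\[
 \phi(\lambda)=\frac{\Gamma(\frac{\alpha+\lambda}2)
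   \Gamma(\frac{\alpha+1+\lambda}2)}
  {\Gamma(\frac\lambda2)\Gamma(1+\frac{\kappa+\lambda}2)},\qquad
 \hat\phi(\lambda)=\frac{\Gamma(\frac{1+\lambda}2)}
  {\Gamma(\frac{\lambda-\kappa}2)} .
\]

\begin{prop}\label{p:WH}
Let $\alpha\in(1,2)$. Up to constant factors,
\begin{enumerate}[(i)]
\item if $\kappa<0$, then $k=\phi$ and $\hat k=\hat\phi$;
\item if $\kappa>0$, then
 $k(\lambda)=\frac{\lambda+\kappa}\lambda\phi(\lambda)$ and
 $\hat k(\lambda)=\frac\lambda{\lambda-\kappa}\hat\phi(\lambda)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\varphi$ and $\hat\varphi$ be the proposed factors. Applying the
duplication and reflection formulas to \eqref{psi} gives
$-\psi(z)=2^\alpha\varphi(-z)\hat\varphi(z)$ in both cases. On
$\{\rRe z\ge0\}$ these factors are analytic. Their only zero there is a simple
one at the origin, which belongs to $\varphi$ in case (i) and to $\hat\varphi$
in case (ii). By Stirling's formula, they and their reciprocals are
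polynomially bounded at infinity.

In case (ii) we have $\EE\xi_1<0$. Define
\[
 F(z)=\begin{cases}\hat k(z)/\hat\varphi(z),&\rRe z\ge0,\\
 2^\alpha\varphi(-z)/k(-z),&\rRe z\le0.\end{cases}
\]
The two expressions agree on the imaginary axis, and each is continuous on its
closed half-plane. So $F$ is entire. It has polynomial growth and no zeros,
and is therefore constant. In case (i) we have $\EE\xi_1>0$, and the same
argument applies to $1/F$.
\end{proof}

\section{Proofs of main results}\label{s:proofs}

We begin with $\alpha\le1$. Here the clocks are finite away from time zero,
and we shall show that they run too slowly near time zero for a gap to open.
Estimating the logarithm of the gap is a device familiar from the work of
Crippa and De Lellis \cite{CDL} on ordinary differential equations.

Let $X$ and $Y$ start from the same point, which we may take to be $0$. Since
$U_{s,2s}(y)=s^{1-1/\alpha}U_{1,2}(ys^{-1/\alpha})$, Lemma \ref{l:slope} and
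H\"older's inequality give
\begin{equation}\label{block}
 \EE\int_s^{2s}|Q^f_r|^\alpha\,\dd r\le m_f(s)^{1-\alpha}
 \Bigl(\int_\RR U_{1,2}(ys^{-1/\alpha})\,|\dd f|(\dd y)\Bigr)^\alpha,
\end{equation}
where $m_f(s)=s^{-1}\int_s^{2s}\PP(Q^f_r\ne0)\,\dd r\le1$. In particular,
Proposition \ref{p:repr} applies for every $s>0$. The delicate case is a
discontinuity at the starting point, which we treat first.

\begin{lem}\label{l:step}
Let $\alpha<1$, and let the Nakao coefficient $\sigma$ be constant on
$(-\infty,0)$ and on $[0,\infty)$. Then pathwise uniqueness from $0$ holds.
\end{lem}

\begin{proof}
By reflection we may assume $c_+>0$. Write $Z=Z^+-Z^-$, where $Z^\pm$ are
independent stable subordinators and $Z^-$ may be zero. Let $L=2b/a$ and
$M=b(2L+1)$. For $L'>0$, consider the event
\[
 Z^-_1\le1,\qquad L\le Z^+_{1/2}\le2L,\qquad Z^+_1-Z^+_{1/2}\ge L',
\]
which has positive probability. On this event, $|D|\le M$ on $[0,\frac12]$.
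Both solutions are at least $aL-b>0$ on $[\frac12,1]$, so $D$ is constant
there. Also $X_1\ge aL'$.

After time $1$, as long as $|X|>2M$, the two solutions have the same sign and
the gap does not move. Now $X$ is a time-changed stable process. The
probability that such a process, started at $y$, ever enters $[-2M,2M]$ tends
to zero as $y\to\infty$. This follows from \cite[Corollary 1.2]{KPW}, and is
obvious when $Z^-=0$. Taking $L'$ large, we find $c>0$ such that
$\PP(\sup_t|D_t|\le M)\ge c$ for \emph{every} pair of solutions from $0$.
Since $\sigma$ is invariant under dilations, $M$ may be replaced by any
positive number without changing $c$. Hence $\PP(D\equiv0)\ge c$ for every
such pair.

By \eqref{repr}, the event $E=\{D\not\equiv0\}$ agrees almost surely with
$\{D_s\ne0\}$ for each $s>0$. Thus $E\in\mathcal F_0$. If $\PP(E)>0$, then $X$
and $Y$ are still solutions under $\PP(\,\cdot\mid E)$, and this contradicts
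the bound just proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nakao}, $\alpha\le1$]
Fix $t>0$. We claim that, in \eqref{repr},
\begin{equation}\label{slow}
 \frac{\xi_{A_{s,t}}+\hat\xi_{\hat A_{s,t}}}{\log(1/s)}\to0
 \quad\text{in probability as }s\to0 .
\end{equation}
By \eqref{maximal}, the family $s^{-1/\alpha}|D_s|$ is tight. So \eqref{slow}
and \eqref{repr} imply that $D_t=0$ almost surely, as required.

If $\alpha=1$, summing \eqref{block} over dyadic intervals gives
$\EE(A_{s,t}+\hat A_{s,t})=O(\log(1/s))$. By Proposition \ref{p:psi}, $\xi$
and $\hat\xi$ have mean zero, and \eqref{slow} follows from the strong law of
large numbers.

Now let $\alpha<1$. The processes $\xi$ and $\hat\xi$ have finite means, so it
is enough to show that $\EE(A_{s,t}+\hat A_{s,t})=o(\log(1/s))$. This will
follow if
\begin{equation}\label{small}
 \EE\int_s^{2s}|Q_r|^\alpha\,\dd r\to0\qquad\text{as }s\to0 .
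\end{equation}
Write $\sigma=f_0+f_1$, where $f_0$ equals $\sigma(0-)$ on $(-\infty,0)$ and
$\sigma(0+)$ on $[0,\infty)$. Then
$|Q|^\alpha\le|Q^{f_0}|^\alpha+|Q^{f_1}|^\alpha$. The measure $|\dd f_1|$ has
no atom at zero, so the right-hand side of \eqref{block} tends to zero for
$f=f_1$, by dominated convergence.

For $f=f_0$ we must show that $m_{f_0}(s)\to0$. Rescale both solutions by the
factor $\ell=s^{1/\alpha}$. Their coefficient becomes $\sigma(\ell\,\cdot)$,
which converges to $f_0$ in the sense of Lemma \ref{l:stab}. That lemma and
Lemma \ref{l:step} show that $s^{-1/\alpha}\sup_{r\le2s}|D_r|\to0$ in
probability. Moreover, $Q^{f_0}\ne0$ implies $|X_-|\le|D_-|$. Hence, by
\eqref{occ}, for each $\delta>0$,
\[
 m_{f_0}(s)\le\PP\Bigl(\sup_{r\le2s}|D_r|>\delta s^{1/\alpha}\Bigr)+C\delta .
\]
Letting $s\to0$ and then $\delta\to0$ proves \eqref{small}.
\end{proof}

From now on $\alpha\in(1,2)$. Except in the proof of Theorem \ref{t:laws}, we
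assume by reflection that $\rho\ge1/2$, so that
\[
 \kappa\le\alpha-1\le\hat\kappa,
\]
with strict inequalities unless $\rho=1/2$. The following heuristic, which is
not used in the proofs, explains why $\kappa$ is compared with $\alpha-1$. In
unit time, a solution makes about $\delta^{1-\alpha}$ separate visits to the
$\delta$-neighbourhood of an upward step. A gap of size $\delta$ becomes
macroscopic with probability about $\delta^{\max(\kappa,0)}$. One therefore
expects solutions to separate when $\kappa<\alpha-1$.

\begin{proof}[Proof of Theorem \ref{t:nakao} for $\rho=1/2$, and of Theorem
\ref{t:jump}(i)]
We use Proposition \ref{p:crit} with $p=\alpha-1$. We have
$|D_-|^p|Q|^\alpha=|H|^{\alpha-1}|Q|\le b^{\alpha-1}|Q|$, which is integrable
on $[0,t]$ by Lemma \ref{l:slope}. If $\rho=1/2$, then $\Lambda_p=0$ and we
are done.

If $\rho>1/2$, then $\hat\psi(p)<0$ by \eqref{signs}. The hypothesis on $\nu$
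and Jensen's inequality give
\[
 \Lambda_p(Q)_+\le\psi(p)\,Q_+^\alpha\le C\int_0^1g(X^u_-)^\alpha\,\dd u .
\]
This is integrable on $[0,t]$ by \eqref{occ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sobolev}, sufficiency]
Since $\sigma'\in L^1\cap L^q$, we have $\sigma'\in L^{q_c}$. Put
$J=\int_0^1|\sigma'(X^u_-)|^{q_c}\,\dd u$. Then $\int_0^tJ\,\dd r<\infty$ by
\eqref{occ}, and
\[
 |Q|^{q_c}\le J,\qquad|D_-|\,J\le\|\sigma'\|_{q_c}^{q_c}.
\]
If $q_c=\alpha$, the clocks are finite from time zero, and \eqref{repr} gives
$D\equiv0$. Otherwise $q_c=1/(2\rhohat)<\alpha$, so that
$\kappa=\alpha/q_c-1>0$. Take $p=\kappa$. Then $\Lambda_p\le0$ by
\eqref{signs}, and $|D_-|^p|Q|^\alpha\le|D_-|^pJ^{1+p}\le CJ$. Proposition
\ref{p:crit} applies.
\end{proof}

All our counterexamples come from the next result.

\begin{prop}\label{p:fail}
Let $\rho>1/2$, $j>0$ and $0\le\gamma<\min\{2\rho-1,\,1-1/\alpha\}$. There is
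$\eta>0$, depending only on $\alpha,\rho,j,\gamma,a,b$, with the following
property. Let $\sigma=f+h$ be a Nakao coefficient, where $f$ is bounded,
non-decreasing and satisfies
\begin{equation}\label{cusp}
 f(z)-f(y)\ge j(z-y)^\gamma,\qquad-3\le y<0<z\le3 .
\end{equation}
Suppose that $h=0$, or that $\gamma=0$ and $|\dd h|([-3,3])\le\eta$. Then
pathwise uniqueness from $0$ fails.
\end{prop}

\begin{proof}
Assume that it holds. Put $p=\alpha-1-\alpha\gamma$. Then
$\max(\kappa,0)<p\le\alpha-1$, so $\psi(p)>0$. Consider the perturbed pair,
and let
\[
 S=t_0\wedge\inf\{t:|X_t|\ge1\text{ or }|D_t|\ge1\},
\]
where $t_0\in(0,1]$ is chosen below. No constant in this proof depends on
$\eps$ or $\eta$, and all limits are as $\eps\to0$.

By \eqref{kicks} and Lemma \ref{l:stab}, $\sup_{t\le1}|D_t|\to0$ in
probability. Also $|D_S|\le1+b\sup_{t\le1}|\Delta Z_t|$, which is integrable.
Hence
\begin{equation}\label{vanish}
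 \EE|D_S|^p\to0,\qquad\EE|D_S|^{\alpha-1}\to0 .
\end{equation}
Write $n_\eps=\eps^p\,\EE N_S$. The quantity $R$ of Lemma \ref{l:compare} then
satisfies $R\le n_\eps+o(1)$.

\emph{Occupation of the origin.} Let $\chi$ be a smooth probability density
supported in $[-\eps/4,\eps/4]$. Use the lower bound in \eqref{occ2} on
$[0,t_0]$, and the upper bound conditionally on $\mathcal F_S$. Since
$p_1(0)>0$, this gives
\[
 \EE\int_0^S(V^0_t)^\alpha\chi(X_t)\,\dd t
 \ge\bigl(c-C\,\PP(S<t_0)\bigr)t_0^{1-1/\alpha}-o(1).
\]
By \eqref{maximal}, $\PP(S<t_0)\le Ct_0+o(1)$. We fix $t_0$ so small that the
right-hand side above is at least $m-o(1)$ for some $m>0$. Define
\[
 I(g)=\EE\int_0^S\int_0^1g(X^u_t)\,\dd u\,\dd t .
\]
For bounded integrable $g\ge0$, Lemma \ref{l:compare} and \eqref{occ2} now
give
\begin{equation}\label{Ibounds}
 I(\chi)\ge b^{-\alpha}m-Cn_\eps-o(1),\qquad
 I(g)\le C\|g\|_1\bigl(1+n_\eps+o(1)\bigr).
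\end{equation}

\emph{Growth of the gap.} Write $Q=Q'+Q''$, where $Q'=Q^{f_\eps}\ge0$ and
$Q''=Q^{h_\eps}$. Since $Q'\le Q_++|Q''|$, $Q_-\le|Q''|$ and $\psi(p)>0$,
\[
 \Lambda_p(Q)\ge c\,(Q')^\alpha-C|Q''|^\alpha .
\]
The inequalities which follow hold for almost every $t<S$. At such times the
segment joining $X$ and $Y$ lies in $(-2,2)$ and has length greater than
$\eps$. Let $E$ be the event that it meets the support of $\chi$. On $E$, the
segment covers at least a quarter of $[-\eps/2,\eps/2]$. Then \eqref{cusp} and
the monotonicity of $f$ give $|f_\eps(X)-f_\eps(Y)|\ge\frac j4|D|^\gamma$.
Because $p-\alpha+\alpha\gamma=-1$,
\[
 |D|^p(Q')^\alpha\ge c\,|D|^{-1}\Ind_E\ge c\int_0^1\chi(X^u)\,\dd u .
\]
If $h\ne0$, then $p=\alpha-1$, and
\[
 |D|^p|Q''|^\alpha=|h_\eps(X)-h_\eps(Y)|^{\alpha-1}|Q''|
 \le\eta^{\alpha-1}\int_0^1g(X^u)\,\dd u ,
\]
where $g=|h_\eps'|\Ind_{(-2,2)}$ satisfies $\|g\|_1\le\eta$. If $h=0$, the
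same bound holds with $g=0$. Substituting in \eqref{growth}, we obtain
\[
 \EE|D_S|^p\ge c_1I(\chi)-C\eta^{\alpha-1}I(g)+(2^p-1)n_\eps
\]
for some $c_1>0$. As $I(\chi)\ge0$, this remains true if $c_1$ is decreased.
By \eqref{Ibounds},
\[
 \EE|D_S|^p\ge c_1b^{-\alpha}m-C\eta^\alpha
 +\bigl(2^p-1-Cc_1-C\eta^\alpha\bigr)n_\eps-o(1).
\]
Choose first $c_1$ and then $\eta$ so small that the coefficient of $n_\eps$
is non-negative and $C\eta^\alpha<c_1b^{-\alpha}m$. Then
$\liminf\EE|D_S|^p>0$, which contradicts \eqref{vanish}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:jump}(ii), and end of the proof of
Theorem \ref{t:nakao}]
After a translation, $j=\sigma(0+)-\sigma(0-)>0$. Let
$f=j\Ind_{[0,\infty)}$ and $h=\sigma-f$, so that $|\dd h|$ has no atom at
zero. Replacing $\sigma$ by $\sigma(\ell\,\cdot)$ leaves $a$, $b$ and $j$
unchanged, and for small $\ell$ it makes $|\dd h|([-3,3])\le\eta$. By
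Proposition \ref{p:fail} with $\gamma=0$, there are two distinct solutions
from $0$.

Since $\alpha>1$, the process $Z$ hits every point almost surely. By
\eqref{timechange}, a solution from any $x$ therefore hits $0$. At the hitting
time, continue it by an independent copy of the pair of distinct solutions
from $0$, and concatenate the driving processes in the same way. This gives
two distinct solutions from $x$. By \eqref{strong}, there is no strong
solution from $x$. A two-valued coefficient now provides the counterexample
required in Theorem \ref{t:nakao}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sobolev}, necessity]
Let $1\le q<q_c$, which forces $\rho>1/2$. Choose $\gamma$ with
\[
 1-\frac1q<\gamma<1-\frac1{q_c}=\min\Bigl\{2\rho-1,\,1-\frac1\alpha\Bigr\},
\]
and let $\sigma(y)=2+\frac13\sgn(y)(|y|\wedge3)^\gamma$. This is a Nakao
coefficient, and $\sigma'\in L^q$ because $(1-\gamma)q<1$. Condition
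\eqref{cusp} holds with $f=\sigma$ and $j=1/3$, so Proposition \ref{p:fail}
applies with $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:laws}]
Here $Q\ge0$, and $Q$ is bounded up to the first time at which $G\le1/n$.
Proposition \ref{p:repr}, applied up to these times, gives
$G_t=\exp(\xi_{A_{0,t}})$ for $t<\zeta$.

We claim that $A_{0,t}\to\infty$ as $t\uparrow\zeta$. On the event that the
clock stays bounded, $G$ is bounded away from zero. So $\zeta=\infty$, and
$D_t$ converges to a finite non-zero limit. As $\sigma$ is monotone and not
constant, there is then a (random) open interval such that $|H_t|$ is bounded
away from zero whenever $t$ is large and $X_{t-}$ lies in this interval. But
$X$ is a recurrent stable process run at a speed between $a^\alpha$ and
$b^\alpha$, so it spends infinite time in every open interval. This makes the
clock unbounded, and the claim follows.

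Thus $(G_t)_{t<\zeta}$ runs through the whole path of $e^\xi$. If
$\alpha\rhohat<1/2$, then $\xi$ drifts to $+\infty$, and Proposition
\ref{p:WH}(i) gives
\[
 \EE\bigl[(\inf_tG_t)^{2\lambda}\bigr]
 =\frac{\hat\phi(0)}{\hat\phi(2\lambda)}
 =\frac{\Gamma(\frac12)\,\Gamma(\frac12-\alpha\rhohat+\lambda)}
       {\Gamma(\frac12-\alpha\rhohat)\,\Gamma(\frac12+\lambda)} .
\]
These are the moments of the stated beta law. If $\alpha\rhohat>1/2$, then
$\xi$ drifts to $-\infty$. By Proposition \ref{p:WH}(ii) and the duplication
formula, $k(\lambda)$ is a constant multiple of
\[
 \frac{2^{-\lambda}\,\Gamma(\alpha+\lambda)}
      {\Gamma(1+\frac\lambda2)\,\Gamma(\frac{\kappa+\lambda}2)},
\]
and $k(0)/k(\lambda)$ is the expression in part (ii).
\end{proof}

\begin{rem}
We have not treated the Cauchy process with drift. Nor, for $\alpha>1$ and
$\rho\ne1/2$, do we give a necessary and sufficient condition covering every
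individual Nakao coefficient: Theorem \ref{t:jump} does not decide those for
which $\nu_+$ has no atoms but has no density in $L^\alpha$.
\end{rem}

\end{document}
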